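\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\tri}[1]{{\mathsf{tr}}(#1)}
\newcommand{\pt}[1]{{\mathsf{pt}}(#1)}
\newcommand{\ppt}[1]{{\mathsf{ppt}}(#1)}

\begin{document}

\title{On Counting the Pseudo-Triangulations in a Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Ner, Schulz, and Sheffer proved, with the aid of a computer, that a triangulation of $N$ points in the plane contains $O(5.45^N)$ pointed pseudo-triangulations and $O^*(6.54^N)$ pseudo-triangulations.

We obtain the stronger bounds $3^N$ and $4^N$ from one short induction. A second induction lowers $3^N$ to $2.9^N$, which implies that every set of $N$ points has fewer than $87^N$ pointed pseudo-triangulations.
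\end{abstract}

\section{Introduction}

Let $S$ be a set of $N\ge 3$ points in the plane, no three on a line. A \emph{plane graph} on $S$ has vertex set $S$ and straight edges that do not cross. A simple polygon always has at least three convex angles, and it is a \emph{pseudo-triangle} if it has no more. A \emph{pseudo-triangulation} of $S$ is a connected plane graph on $S$ that subdivides the convex hull of $S$ into pseudo-triangles. A vertex of a plane graph is \emph{pointed} if one of the angles around it is reflex (larger than $\pi$), and the graph is pointed if all of its vertices are. The survey of Rote, Santos, and Streinu~\cite{RSS08} describes the theory and the uses of these objects.

This paper is about the number of pseudo-triangulations that are subgraphs of one given triangulation. Ajtai et al.~\cite{ACNS82} showed that $S$ carries only exponentially many plane graphs, and a common way to estimate the base for a particular class is to count its members inside a triangulation and multiply by the number of triangulations. The latter number is less than $30^N$ by Sharir and Sheffer~\cite{SS11}, and is $O((300/11)^N)$ by a recent preprint of Gabrielsson, Sheffer, and Sober\'on~\cite{GSS26}.

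Randall et al.~\cite{RRSS01} proved that a point set has at most $3^N$ times as many pointed pseudo-triangulations as triangulations. Their result was later quoted~\cite{AHHHKV07} as giving the following two statements.
\begin{enumerate}
\item[(i)] A single triangulation contains $O(3^N)$ pseudo-triangulations.
\item[(ii)] A single triangulation contains $O(3^N)$ pointed pseudo-triangulations.
\end{enumerate}
Ben-Ner, Schulz, and Sheffer~\cite{BSS13} observed that the argument of~\cite{RRSS01} yields neither. They refuted (i), left (ii) undecided, and established the bounds in the first two numerical columns of Table~\ref{tab:bounds}.\footnote{The notation $O^*(\cdot)$ hides factors that are polynomial in $N$.}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Pseudo-triangulations} & \textbf{Lower}~\cite{BSS13} & \textbf{Upper}~\cite{BSS13} & \textbf{Upper (here)}\\
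\hline\hline
Pointed & $\Omega(2.41^N)$ & $O(5.45^N)$ & $2.9^N$\\
\hline
All & $\Omega(3.30^N)$ & $O^*(6.54^N)$ & $4^N$\\
\hline
\end{tabular}
\caption{\small Bounds on the largest number of pseudo-triangulations inside one triangulation of $N$ points.}
\label{tab:bounds}
\end{table}

Their proof of the bound $O(5.45^N)$ matches the missing edges to the pointed vertices (a result of Rote et al.~\cite{RWWX03}), and so passes to counting orientations with outdegree one. These are estimated by a linear program in the framework of Buchin and Schulz~\cite{BS10}. Its dual has infinitely many constraints, which are reduced to a finite list and then checked by computer. The bound $O^*(6.54^N)$ rests on the same estimate. We know of no later improvement or simplification of either bound.

In Section~\ref{sec:known} we recall two elementary facts, with their proofs. In Section~\ref{sec:inT} we deduce from them the bounds $3^N$ and $4^N$, and hence statement~(ii). The idea is that a non-pointed vertex is already made non-pointed by three of its edges, so one of these three has to be deleted; and fewer than $N$ edges are deleted in total. These two sections form a complete proof of both upper bounds of~\cite{BSS13} in Table~\ref{tab:bounds}, without matchings, orientations, or linear programming.

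Section~\ref{sec:set} is a supplement. There we replace $3^N$ by $2.9^N$, and so also improve the bound $O^*(89.1^N)$ of~\cite{BSS13} for the pointed pseudo-triangulations of a point set.

\medskip
\noindent{\bf Notation.}
We follow~\cite{BSS13}. The set $S'$ consists of the \emph{interior} points of $S$, those that are not vertices of the convex hull, and $n=|S'|$, $h=N-n$. The numbers of triangulations, pseudo-triangulations, and pointed pseudo-triangulations of $S$ are $\tri{S}$, $\pt{S}$, and $\ppt{S}$. Their maxima over all sets of $N$ points are $\tri{N}$, $\pt{N}$, and $\ppt{N}$. We identify a plane graph on $S$ with its set of edges.

\section{Known facts about pointed vertices}\label{sec:known}

Call three edges $va,vb,vc$ a \emph{tripod at $v$} if $v$ lies inside the triangle $abc$.

\begin{observation}\label{ob:tripod}
A vertex $v$ is non-pointed in a plane graph $G$ if and only if $G$ contains a tripod at $v$.
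\end{observation}
\begin{proof}
The vertex $v$ is non-pointed exactly when it lies in the convex hull of its neighbors. By Carath\'eodory's theorem and general position, this holds exactly when it lies inside a triangle spanned by three of them.
\end{proof}

The next lemma is the usual edge count and maximality property of pseudo-triangulations (see~\cite[Section~2]{RSS08}).

\begin{lemma}\label{le:basic}
Let $T$ be a triangulation of $S$, let $P\subseteq T$ be a pseudo-triangulation, and let $W$ be the set of pointed interior vertices of $P$. Then
\begin{enumerate}
\item[\rm(a)] $|T\setminus P|=|W|$;
\item[\rm(b)] for every $e\in T\setminus P$, some vertex of $W$ is non-pointed in $P\cup\{e\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounded faces of $P$ have, in total, one reflex angle at each vertex of $W$ and no other reflex angles.

(a) A bounded face with $r$ reflex angles is a simple $(r+3)$-gon, so $T$ triangulates it with $r$ diagonals. Sum over the faces.

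(b) The edge $e$ cuts a pseudo-triangle into two simple polygons, so the number of convex angles there rises from three to at least six. Only two angles change, one at each end of $e$, and each is cut in two. At one end, therefore, two convex angles are gained, which means that a reflex angle is cut into two convex ones. This end belongs to $W$ and has no reflex angle left.
\end{proof}

\section{Pseudo-triangulations contained in a triangulation}\label{sec:inT}

The proof below is an instance of the standard bounded search tree for hitting sets (see, e.g.,~\cite{FG06}); the sets to be hit are the tripods.

\begin{theorem}\label{th:main}
Every triangulation $T$ of a point set with $n$ interior points contains at most $3^n$ pointed pseudo-triangulations and at most $4^n$ pseudo-triangulations.
\end{theorem}
\begin{proof}
Fix $W\subseteq S'$. For a set of edges $D\subseteq T$, let $f(D)$ count the pseudo-triangulations $P\subseteq T\setminus D$ whose set of pointed interior vertices is $W$. We show, by downward induction on $|D|$, that
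\begin{equation}\label{eq:main}
f(D)\le 3^{|W|-|D|}.
\end{equation}
By Lemma~\ref{le:basic}(a), every such $P$ misses exactly $|W|$ edges of $T$. Thus $f(D)=0$ if $|D|>|W|$, and $f(D)\le 1$ if $|D|=|W|$.

Now let $|D|<|W|$. We may assume that $f(D)$ counts at least one graph $P_0$. Then $T\setminus D$ contains $P_0$ and at least one more edge. By Lemma~\ref{le:basic}(b) and Observation~\ref{ob:tripod}, it contains a tripod $e_1,e_2,e_3$ at some vertex $v\in W$. Since $v$ is pointed in \emph{every} graph counted by $f(D)$, each of these graphs misses one of $e_1,e_2,e_3$. Hence
\[
f(D)\le\sum_{i=1}^{3}f(D\cup\{e_i\})\le 3\cdot 3^{|W|-|D|-1},
\]
which proves \eqref{eq:main}.

In particular, $f(\emptyset)\le 3^{|W|}$. The choice $W=S'$ gives the first bound, and summing over all choices gives the second, as $\sum_{W\subseteq S'}3^{|W|}=4^n$.
\end{proof}

\noindent{\bf Remark.}
The closest earlier argument is that of Randall et al.~\cite{RRSS01}, which also pays a factor of three for each pointed vertex. It links a pseudo-triangulation to a triangulation through a sequence of pseudo-triangulations, changing the status of one vertex at a time. As explained in~\cite{BSS13}, the edges that it inserts may lie outside $T$. In the proof above, the intermediate graphs $T\setminus D$ need not be pseudo-triangulations, a deletion need not make $v$ pointed, and the same $v$ may be used many times. Only the total number of deletions matters.

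\section{A smaller base, and pseudo-triangulations of a point set}\label{sec:set}

Ben-Ner, Schulz, and Sheffer~\cite[Section~5]{BSS13} reduce the factor $3^N$ of Randall et al.\ to $O^*(2.97^N)$ by spending about $n/6$ initial steps on vertices of degree at least four. We borrow this idea and apply it inside a single triangulation. First we need a known count of such vertices~\cite{SW06}.

\begin{lemma}\label{le:degree}
In a triangulation of $S$, at least $(n-h)/3$ interior vertices have degree four or more.
\end{lemma}
\begin{proof}
Two interior vertices $u,v$ of degree three are never adjacent. Otherwise, with $uva$ and $uvb$ the faces at $uv$, the point $u$ would lie inside the triangle $vab$ and $v$ inside $uab$, which is impossible. So each of the $2n+h-2$ triangles has at most one such vertex, and there are at most $(2n+h)/3$ of them. All other interior vertices have degree at least four.
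\end{proof}

\begin{theorem}\label{th:better}
Every triangulation $T$ of $N$ points contains fewer than $2.9^N$ pointed pseudo-triangulations.
\end{theorem}
\begin{proof}
Define $f$ as before, with $W=S'$. Let $q$ be the number of interior vertices of degree at least four in $T$. Put $t=\lceil q/2\rceil$ and $\rho=1+\sqrt2$, so that $2\rho^{-1}+\rho^{-2}=1$. We show, again by downward induction, that
\begin{equation}\label{eq:better}
f(D)\le 3^{n-t}\rho^{\,t-|D|}\qquad\text{whenever } |D|\le t+1.
\end{equation}
For $|D|\in\{t,t+1\}$ this follows from \eqref{eq:main}, because $\rho<3$.

If $|D|<t$, then $2|D|<q$, so some interior vertex $v$ of degree at least four meets no edge of $D$. Take a tripod $va,vb,vc$ of $T$ and a fourth edge $vd$. The ray from $v$ directed away from $d$ lies strictly inside one of the three angles of the tripod, say the one between $va$ and $vb$. Then $va,vb,vd$ is a tripod too. A pointed graph must therefore miss $va$, or $vb$, or both $vc$ and $vd$. Thus
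\begin{align*}
f(D)&\le f(D\cup\{va\})+f(D\cup\{vb\})+f(D\cup\{vc,vd\})\\
&\le 3^{n-t}\rho^{\,t-|D|}\left(2\rho^{-1}+\rho^{-2}\right),
\end{align*}
which proves \eqref{eq:better}. Lemma~\ref{le:degree} gives $t\ge(n-h)/6$, and so
\[
f(\emptyset)\le 3^n(\rho/3)^{(n-h)/6}=(3^5\rho)^{n/6}(3/\rho)^{h/6}<2.9^N,
\]
since $3/\rho<3^5\rho<587<2.9^6$.
\end{proof}

Every plane graph on $S$ extends to a triangulation. Theorems~\ref{th:main} and~\ref{th:better}, together with $\tri{N}<30^N$~\cite{SS11}, therefore give the following. (The bounds for general pseudo-triangulations already appear in~\cite{BSS13}.)

\begin{corollary}
Every set $S$ of $N$ points satisfies $\ppt{S}<2.9^N\cdot\tri{S}$ and $\pt{S}<4^N\cdot\tri{S}$. Consequently, $\ppt{N}<87^N$ and $\pt{N}<120^N$.
\end{corollary}

Using $\tri{N}=O((300/11)^N)$ from~\cite[Theorem~1.2]{GSS26} instead, one gets $\ppt{N}=O(79.1^N)$ and $\pt{N}=O(109.1^N)$.

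\medskip
\noindent{\bf Remark.}
The number $1+\sqrt2$ is also the base of the pointed lower bound in Table~\ref{tab:bounds}. Indeed, the same three alternatives appear in the example of~\cite{BSS13}, and they give a quick way to see both of its lower bounds. Let $m=N-1$, let $p_0=(m,0)$, and let $p_i=(i,-i^2)$ for $1\le i\le m$. Let $T$ consist of the path $p_1\cdots p_m$ and all edges at $p_0$ and at $p_m$. Split the sequence $p_2,\dots,p_{m-1}$ of the $n=N-3$ interior points into singletons and consecutive pairs. For a singleton $p_i$, delete either $p_ip_0$ or $p_ip_{i-1}$. For a pair $p_i,p_{i+1}$, delete both $p_ip_{i+1}$ and $p_ip_m$. Each point so treated becomes pointed: its remaining neighbors all lie on the parabola, or all lie to its right, or number at most two.

A subgraph of $T$ that misses $k$ edges and has at least $k$ pointed interior vertices is a pseudo-triangulation. This is because every plane graph extends to a pseudo-triangulation with the same pointed vertices~\cite[Section~2]{RSS08}, and by Lemma~\ref{le:basic}(a) the extension has at most $|T|-k$ edges (all triangulations of $S$ have the same size). Different choices above give different graphs, as the pairs can be read from the missing edges at $p_m$. So we obtain $a_n$ pointed pseudo-triangulations, where $a_n=2a_{n-1}+a_{n-2}$. If a singleton may also be left untreated, we obtain $b_n$ pseudo-triangulations, where $b_n=3b_{n-1}+b_{n-2}$. The growth rates are $1+\sqrt2>2.41$ and $(3+\sqrt{13})/2>3.30$. Closing the remaining gaps in Table~\ref{tab:bounds} is an open problem.

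\end{document}
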